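\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathbf{1}}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\am}{am}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the finite-band theorem for a\\
non-self-adjoint Dirac operator with an elliptic potential}
\author{Claude}
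\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Biondini, Luo, Oregero and Tovbis
on the focusing Zakharov--Shabat operator with potential $A\dn(x;m)$, where $A>0$ and $0<m<1$.
The theorem says that this potential is finite-band exactly when $A\in\N$, and that the spectrum
is then the union of $\R$ and $2A$ disjoint segments of $(-\ii A,\ii A)$.
We continue the eigenvalue problem to complex $x$, where it becomes formally self-adjoint along two segments.
For $A\in\N$, one segment shows that the periodic and antiperiodic eigenvalues of geometric multiplicity two are real,
and the other shows that those of multiplicity one are imaginary.
A rotation angle and the argument principle then count the bands.
We also recover the finer results of the same authors on multiplicities, spines and Dirichlet eigenvalues.
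\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Background}

The subject of this paper is the eigenvalue problem
\begin{equation}
\label{e:dirac}
L\phi=z\phi,\qquad L:=\ii\sigma_3(\partial_x-Q(x)),\qquad
Q(x)=\begin{pmatrix}0&q(x)\\-\overline{q(x)}&0\end{pmatrix},\qquad x\in\R,
\end{equation}
for $\phi=(\phi_1,\phi_2)^{\rm T}$ and $z\in\CC$, with the Jacobi elliptic potential
\begin{equation}
\label{e:potential}
q(x)=A\dn(x;m),\qquad A>0,\quad m\in(0,1).
\end{equation}
This potential has period $l=2K$, where $K=K(m)$ is the complete elliptic integral of the first kind.
Further notation is collected in Appendix~\ref{a:notation}.

Problem \eqref{e:dirac} is the scattering problem through which Zakharov and Shabat integrated the focusing
nonlinear Schr\"odinger equation \cite{ZS}.
The family \eqref{e:potential} joins the constant potential, at $m=0$, to the potential $A\sech x$, at $m=1$,
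which Satsuma and Yajima showed to be reflectionless for $A\in\N$ \cite{SY}.
Its counterpart for the Schr\"odinger operator is the Lam\'e family, whose finite-gap members were found by Ince \cite{Ince}.
Since $L$ is not self-adjoint, one has to find the position of the bands in the complex plane as well as their number.

Gesztesy and Weikard \cite{GW} characterized the elliptic finite-band potentials of Dirac operators
by the property that all solutions are meromorphic in $x$. This criterion does not locate the bands.
For \eqref{e:potential}, they were located and counted by Biondini, Luo, Oregero and Tovbis \cite{BLOT}.
Their proof passes through Hill's equation, a trigonometric equation and Heun's equation to four unbounded tridiagonal operators.
It shows that the truncations of these operators have real eigenvalues, takes a limit in the sense of generalized convergence,
and finally follows every band and gap as $m$ varies.

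A second route to the case $A\in\N$ is offered by the Darboux--Treibich--Verdier potentials,
whose link with \eqref{e:potential} is pointed out in \cite{BLOT}.
For a class of these potentials that includes the relevant one,
Chen, Kuo, Lin and Takemura \cite{CKLT} proved that the spectral polynomial has real and distinct roots,
and Chen and Lin \cite{CL} deduced that the spectrum of the Hill operator is real; see also Chen, Fu and Lin \cite{CFL}.
That route rests on Heun polynomials, Sturm sequences and the algebro-geometric theory of Hill's equation.

Here we work with the $2\times2$ system throughout, and we need only textbook facts about linear differential equations and entire functions.
The location of the periodic and antiperiodic eigenvalues comes from differentiating
$|\phi_1|^2-|\phi_2|^2$ along two segments in the complex $x$-plane.
The model for this step is a known feature of the Lam\'e equation:
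a periodic eigenvalue has an eigenfunction that is either doubly periodic or square integrable between two poles
(see Takemura \cite{Takemura}, and compare \cite{GN}).
Comparing different period directions is also central to \cite{CFL,GW}.
Other borrowed ideas are credited where they appear.

\subsection{Main results}

\begin{definition}
The Lax spectrum $\Sigma(L)$ is the set of $z\in\CC$ for which \eqref{e:dirac} has a nonzero solution bounded on $\R$.
A band is a maximal regular analytic arc in $\Sigma(L)$.
The potential is finite-band if the number of bands is finite.
It is $N$-band, or of genus $N-1$, if there are exactly $N$ bands besides $\R$.
\end{definition}

The next three theorems are due to Biondini, Luo, Oregero and Tovbis \cite[Theorems 1.2--1.4]{BLOT};
our contribution is the proof. The first is the main one.

\begin{theorem}
\label{t:main}
Let $A>0$ and $m\in(0,1)$. The potential \eqref{e:potential} is finite-band if and only if $A\in\N$.
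In that case
\begin{equation}
\label{e:cross}
\Sigma(L)\subset\R\cup(-\ii A,\ii A),
\end{equation}
and the potential is $2A$-band, that is, of genus $2A-1$.
\end{theorem}

To state the finer results, let $E$ be the set of periodic and antiperiodic eigenvalues,
that is, of those $z$ for which some nonzero solution satisfies $\phi(x+l)=\phi(x)$ or $\phi(x+l)=-\phi(x)$, respectively.
The dimension of the space of such solutions is the geometric multiplicity of $z$.
The Dirichlet eigenvalues with base point $x_o\in\R$ are the zeros of the $(1,2)$ entry of the matrix
that sends $\phi(x_o)$ to $\phi(x_o+l)$.
A Dirichlet eigenvalue is immovable if it occurs for every $x_o$, and movable otherwise.

\begin{theorem}
\label{t:integer}
Let $A\in\N$ and $m\in(0,1)$.
\begin{enumerate}
\item
There are numbers $0<a_A<b_A<\dots<a_1<b_1<A$ such that
\[
\Sigma(L)=\R\cup\bigcup_{j=1}^A\big([\ii a_j,\ii b_j]\cup[-\ii b_j,-\ii a_j]\big).
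\]
Thus $2A-1$ open gaps separate the imaginary bands.
The central gap surrounds $z=0$, which is a periodic eigenvalue for even $A$ and an antiperiodic one for odd $A$.
\item
The geometric multiplicity is two on $E\cap\R$ and one on $E\setminus\R$.
\item
The set $E\cap\R$ is infinite and symmetric about $0$, and periodic and antiperiodic eigenvalues alternate in it.
\item
The immovable Dirichlet eigenvalues are exactly the points of $E\cap\R$.
\item
For every $x_o$, the Dirichlet eigenvalues, listed with multiplicity, are the points of $E\cap\R$, each taken once,
and $2A-1$ further points, one in the closure of each gap.
Each further point varies with $x_o$, and lies inside its gap when $x_o=0$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{t:noninteger}
Let $A>0$, $A\notin\N$ and $m\in(0,1)$.
\begin{enumerate}
\item Every point of $E$ has geometric multiplicity one.
\item No point of $E$ is real.
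\item The Floquet discriminant has infinitely many real critical points.
At each of them a band crosses $\R$ transversally (a spine), and different points give different spines.
\end{enumerate}
\end{theorem}

After the preliminaries in Section~\ref{s:prelim}, the proof of Theorem~\ref{t:main} has four steps.
\begin{itemize}
\item Section~\ref{s:complex} continues the problem to complex $x$.
\item Section~\ref{s:location} shows that $E\subset\R\cup\ii\R$ for $A\in\N$, and deduces \eqref{e:cross}.
\item Section~\ref{s:noninteger} treats $A\notin\N$ and proves Theorem~\ref{t:noninteger}.
\item Section~\ref{s:genus} counts the bands.
\end{itemize}
Section~\ref{s:further} proves the rest of Theorem~\ref{t:integer} and is not needed for Theorem~\ref{t:main}.
None of the results surveyed above is used in the proofs.

\section{Preliminaries}
\label{s:prelim}

In this section $x$ is real, and we allow $m=0$.

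\subsection{Bloch--Floquet theory}

Since $q$ is real, \eqref{e:dirac} reads
\begin{equation}
\label{e:ZS}
\phi_x=U\phi,\qquad
U(x;z)=-\ii z\sigma_3+\ii q(x)\sigma_2=\begin{pmatrix}-\ii z&q\\-q&\ii z\end{pmatrix}.
\end{equation}
As $\tr U=0$, the Wronskian $\det(\phi,\chi)$ of two solutions is constant.
Let $\Phi(x;z)$ be the matrix solution with $\Phi(0;z)=\Id$.
The monodromy matrix and the Floquet discriminant are
\[
M(z)=\Phi(l;z),\qquad \Delta(z)=\tfrac12\tr M(z).
\]
They are entire in $z$ and jointly continuous in $(z,m)\in\CC\times[0,1)$.
From $\Phi(x+l)=\Phi(x)M$ and $\det M=1$ one gets
\begin{equation}
\label{e:floquet}
\Sigma(L)=\{z:\Delta(z)\in[-1,1]\},\qquad E=\{z:\Delta(z)=\pm1\}.
\end{equation}
A point of $E$ has geometric multiplicity two exactly when $M(z)=\pm\Id$.
We also have the standard estimates
\begin{equation}
\label{e:growth}
|\Delta(z)|\le\e^{l(|z|+A)}\quad(z\in\CC),\qquad
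\Delta(z)=\cos lz+o(1)\quad(z\to\pm\infty).
\end{equation}
The first is Gronwall's inequality, and the second is rederived in Appendix~\ref{a:asymptotics}.
In particular, $\Delta$ is not constant.

\begin{remark}
\label{r:local}
Let $z_*\in\Sigma(L)$, and let $k$ be the order of the zero of $\Delta-\Delta(z_*)$ at $z_*$.
In a suitable conformal coordinate $\zeta$ we have $\Delta=\Delta(z_*)+\zeta^k$.
Hence, near $z_*$, the spectrum consists of arcs leaving $z_*$ at equal angles.
There are $2k$ of them if $z_*\notin E$, and $k$ if $z_*\in E$.
\end{remark}

\subsection{Symmetries of the monodromy matrix}

\begin{lemma}
\label{l:symmetry}
(i) For $z\in\R$, $M(z)\in SU(2)$. Hence $\R\subset\Sigma(L)$, and $M=\pm\Id$ on $E\cap\R$.
(ii) For $z\in\ii\R$, $\Phi(x;z)$ is real.
(iii) There are entire functions $c$ and $s$ such that
\begin{equation}
\label{e:M}
M=\begin{pmatrix}\Delta+c&s\\-s&\Delta-c\end{pmatrix},\qquad \Delta^2=1+c^2-s^2 .
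\end{equation}
The functions $\Delta$ and $s$ are even, and $c$ is odd.
\end{lemma}

\begin{proof}
The matrix $U$ is skew-Hermitian for real $z$ and real for imaginary $z$, which gives (i) and (ii).
Since $q$ is even, $\sigma_1\Phi(-x)\sigma_1=\Phi(x)$.
Thus $\sigma_1M^{-1}\sigma_1=M$, which says that $M_{21}=-M_{12}$.
Together with $\det M=1$ this gives \eqref{e:M}.
Finally, $\sigma_2U(x;z)\sigma_2=U(x;-z)$ implies $\sigma_2M(z)\sigma_2=M(-z)$, which gives the parities.
\end{proof}

\subsection{The cases $m=0$, $z=0$ and $z\in[\ii A,\ii\infty)$}

For $m=0$ we have $q\equiv A$, $l=\pi$ and $U^2=-(z^2+A^2)\Id$. Therefore
\begin{equation}
\label{e:m=0}
\Delta(z)=\cos\big(\pi\sqrt{z^2+A^2}\big),\qquad\Sigma(L)=\R\cup[-\ii A,\ii A]\qquad(m=0).
\end{equation}
For $z=0$ and any $m$, the system is solved by a rotation:
\begin{equation}
\label{e:z=0}
\Phi(x;0)=\begin{pmatrix}\cos(A\am x)&\sin(A\am x)\\-\sin(A\am x)&\cos(A\am x)\end{pmatrix},
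\qquad \am x=\int_0^x\dn\xi\,\dd\xi .
\end{equation}
Since $\am l=\pi$, we get $M(0)=(-1)^A\Id$ for $A\in\N$.

\begin{lemma}
\label{l:top}
Let $\eta\ge A$. Then $\Delta(\ii\eta)\ge1$, with strict inequality if $m>0$.
Moreover, the first column $\phi$ of $\Phi(x;\ii\eta)$ satisfies $\phi_1>|\phi_2|$ for $x\ge0$.
\end{lemma}

\begin{proof}
In the variables $w=(\phi_1+\phi_2,\phi_1-\phi_2)^{\rm T}$, system \eqref{e:ZS} becomes
\[
w_x=Bw,\qquad B=\begin{pmatrix}0&\eta-q\\\eta+q&0\end{pmatrix}.
\]
Since $0<q\le A$, every term of the Picard series $\Id+\int B+\iint BB+\cdots$ for the fundamental matrix
has nonnegative entries when $x\ge0$.
The trace at $x=l$ is $2\Delta(\ii\eta)$, so $\Delta(\ii\eta)\ge1$.
If $m>0$, then $q<A$ on $(0,l)$ and the double integral has positive trace.
Finally, $w(0)=(1,1)^{\rm T}$ gives $w_1,w_2\ge1$ for $x\ge0$.
\end{proof}

\section{Continuation to the complex $x$-plane}
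\label{s:complex}

Let $m\in(0,1)$ and $K'=K(1-m)$. We now regard \eqref{e:ZS} as a differential equation in the complex variable $x$.
The function $\dn$ is even, meromorphic, real on $\R$, and satisfies
\begin{equation}
\label{e:periods}
\dn(x+2K)=\dn x,\qquad \dn(x+2\ii K')=-\dn x .
\end{equation}
Its poles are simple, have residues $\pm\ii$, and form the set $P=\ii K'+2K\Z+2\ii K'\Z$ \cite[\S22.4]{NIST}.

By \eqref{e:periods}, $q$ is odd about each pole and even about $K$ and $K+2\ii K'$.
Hence the reflections
\begin{equation}
\label{e:reflections}
\phi(x)\mapsto\sigma_2\phi(2p-x)\quad(p\in P),\qquad
\phi(x)\mapsto\sigma_1\phi(2a-x)\quad(a=K,\ K+2\ii K')
\end{equation}
send local solutions of \eqref{e:ZS} to local solutions with the same $z$.

\subsection{Solutions near the poles}

We use the Frobenius method in the following form \cite[Chapter~4]{CodLev}.
Suppose that $U$ has a simple pole at $p$, that $\rho$ is an eigenvalue of the residue,
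and that none of $\rho+1,\rho+2,\dots$ is an eigenvalue.
Then $\phi_x=U\phi$ has a solution $(x-p)^\rho f(x)$, where $f$ is analytic at $p$
and $f(p)$ is an eigenvector of the residue for $\rho$.

In our case the residue at $p\in P$ is $\pm A\sigma_2$, with eigenvalues $A$ and $-A$.
So for every $z\in\CC$ and $A>0$ there is a solution
\begin{equation}
\label{e:frobenius}
\psi_p(x)=(x-p)^Af(x),\qquad \sigma_2f(p)=\pm f(p)\ne0 .
\end{equation}

\begin{lemma}
\label{l:single}
If $A\in\N$, then every solution of \eqref{e:ZS} is single-valued on $\CC\setminus P$.
\end{lemma}

\begin{proof}
It suffices to check this around each $p\in P$.
On the two-dimensional space of solutions on the universal cover of a small punctured disk about $p$, consider the half-turn
\[
(R\phi)(p+u)=\sigma_2\phi(p+\e^{\ii\pi}u).
\]
It multiplies Wronskians by $\det\sigma_2$, so $\det R=-1$.
Both $\psi_p$ and $R\psi_p$ tend to zero at $p$, so their Wronskian vanishes and they are proportional.
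Comparing leading terms in \eqref{e:frobenius} gives $R\psi_p=\pm\psi_p$.
Thus $R$ has the eigenvalues $1$ and $-1$, and $R^2$ is the identity.
But $R^2$ is continuation once around $p$.
\end{proof}

Lemma~\ref{l:single} is known \cite{GW,BLOT}.
The proof above is a version of the classical parity argument that excludes logarithms for the Lam\'e equation (cf.\ \cite{Veselov}).

\subsection{Two segments of self-adjointness}

Consider the horizontal and vertical open segments (Figure~\ref{f:segments})
\[
S_h=(\ii K',\,2K+\ii K'),\qquad S_v=(K,\,K+2\ii K').
\]
Neither contains a pole. On $S_h$ we have $\overline x=x-2\ii K'$, and on $S_v$ we have $\overline x=2K-x$.
Since $\overline{q(x)}=q(\overline x)$, it follows from \eqref{e:periods} that $q$ is purely imaginary on $S_h$ and real on $S_v$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.8cm,y=1.1cm]
\draw[->,gray] (-1.6,0) -- (2.8,0) node[right,black] {$\Re x$};
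\draw[dashed] (-1,0) rectangle (1,2);
\draw[very thick] (0,1) -- (2,1);
\draw[very thick] (1,0) -- (1,2);
\draw[fill=white] (0,1) circle (2.5pt) node[left=2pt] {$\ii K'$};
\draw[fill=white] (2,1) circle (2.5pt) node[right=2pt] {$2K+\ii K'$};
\fill (1,0) circle (2.5pt) node[below=2pt] {$K$};
\fill (1,2) circle (2.5pt) node[above=2pt] {$K+2\ii K'$};
\node[below=2pt] at (-1,0) {$-K$};
\node[above] at (1.55,1) {$S_h$};
\node[right] at (1,0.45) {$S_v$};
\end{tikzpicture}
\caption{The segment $S_h$ joins two poles, and $S_v$ joins two points about which $q$ is even.
The dashed rectangle is used in Lemma~\ref{l:double}.}
\label{f:segments}
\end{figure}

\begin{lemma}
\label{l:flux}
Let $\phi$ be a nonzero solution of \eqref{e:ZS} along $S_h$ or $S_v$,
and suppose that $J=|\phi_1|^2-|\phi_2|^2$ tends to zero at both ends of the segment.
Then $z\in\R$ in the case of $S_h$, and $z\in\ii\R$ in the case of $S_v$.
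\end{lemma}

\begin{proof}
Parametrize the segment by real $t$, with $\dd x=\omega\,\dd t$, where $\omega=1$ on $S_h$ and $\omega=\ii$ on $S_v$.
In both cases $\omega q$ is purely imaginary.
Since $J=\phi^*\sigma_3\phi$ and $\sigma_3U=-\ii z\Id+q\sigma_1$,
\[
\frac{\dd J}{\dd t}
=2\Re\big(-\ii\omega z\,|\phi|^2+\omega q\,\phi^*\sigma_1\phi\big)
=2\Im(\omega z)\,|\phi|^2 .
\]
If $\omega z$ were not real, $J$ would be strictly monotone and could not tend to zero at both ends.
\end{proof}

\section{Location of the spectrum}
\label{s:location}

\subsection{Periodic and antiperiodic eigenvalues}

\begin{lemma}
\label{l:double}
Let $A>0$. If $z\in E$ has geometric multiplicity two, then $A\in\N$ and $z\in\R$.
\end{lemma}

\begin{proof}
Put $\epsilon=\Delta(z)=\pm1$. All solutions on $\R$ satisfy $\phi(x+l)=\epsilon\phi(x)$.
Because $U(x+2\ii K')=\sigma_3U(x)\sigma_3$, so do all solutions on the line $\R+2\ii K'$.
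Now continue a solution around the rectangle with vertices $\pm K$ and $\pm K+2\ii K'$.
Each horizontal side multiplies it by $\epsilon$.
The transfer matrices along the two vertical sides are inverse to each other, since $U$ is $l$-periodic.
So every solution returns to itself.
The only pole inside the rectangle is $p=\ii K'$, and a turn around it multiplies $\psi_p$ by $\e^{2\pi\ii A}$.
Hence $A\in\N$.

By Lemma~\ref{l:single}, $\psi_p$ now extends to $\CC\setminus P$,
and the identity $\psi_p(x+l)=\epsilon\psi_p(x)$ extends from $\R$ to this set.
Since $\psi_p$ vanishes at $p$, it also vanishes at $p+l$.
These are the ends of $S_h$, so $z\in\R$ by Lemma~\ref{l:flux}.
\end{proof}

The first half of this proof parallels a monodromy argument for Heun's equation in \cite[Section~7]{BLOT}.

\begin{lemma}
\label{l:simple}
Let $A\in\N$. If $z\in E$ has geometric multiplicity one, then $z\in\ii\R$.
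\end{lemma}

\begin{proof}
Let $\phi$ be an eigenfunction, extended to $\CC\setminus P$ by Lemma~\ref{l:single}, and let $a$ be either end of $S_v$.
By \eqref{e:reflections}, $\sigma_1\phi(2a-x)$ is a solution, and it is periodic or antiperiodic together with $\phi$.
So it is a multiple of $\phi$, and the factor is $\pm1$ because the reflection is an involution.
Setting $x=a$ gives $\phi_2(a)=\pm\phi_1(a)$.
Thus $J$ vanishes at both ends of $S_v$, and $z\in\ii\R$ by Lemma~\ref{l:flux}.
\end{proof}

\subsection{The full Lax spectrum}

The passage from $E$ to $\Sigma(L)$ is known \cite{BOT,Veliev}.
It reflects a classical property of entire functions with only real $\pm1$-points (cf.\ \cite{MO}), and we prove it directly.

\begin{theorem}
\label{t:cross}
If $A\in\N$, then $\Sigma(L)\subset\R\cup(-\ii A,\ii A)$.
\end{theorem}

\begin{proof}
As $\Delta$ is even, we can write $\Delta(z)=D(\lambda)$ with $\lambda=z^2$.
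By \eqref{e:growth}, $D$ is a nonconstant entire function of order at most $1/2$.
Hadamard's factorization theorem therefore gives
\[
\frac{D'(\lambda)}{D(\lambda)-1}=\sum_n\frac1{\lambda-\lambda_n^+},\qquad
\frac{D'(\lambda)}{D(\lambda)+1}=\sum_n\frac1{\lambda-\lambda_n^-},
\]
where the sums are nonempty and run over the zeros of $D\mp1$, with multiplicity.
All $\lambda_n^\pm$ are real, by Lemmas~\ref{l:double} and~\ref{l:simple}.
So for $\lambda\notin\R$ the two sums have nonzero imaginary parts of the same sign.
This is impossible if $D(\lambda)\in(-1,1)$, because the two denominators on the left are then real and of opposite signs.
Hence $z^2$ is real for all $z\in\Sigma(L)$.
Lemma~\ref{l:top} excludes the points $\pm\ii\eta$ with $\eta\ge A$.
\end{proof}

\section{Spines for non-integer values of $A$}
\label{s:noninteger}

\begin{proof}[Proof of Theorem~\ref{t:noninteger}]
Item 1 is contained in Lemma~\ref{l:double}, and item 2 then follows from Lemma~\ref{l:symmetry}(i).
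By \eqref{e:growth}, the real function $\Delta|_\R$ has infinitely many critical points.
None of them lies in $E$, so Remark~\ref{r:local}, with $k\ge2$, gives a band crossing $\R$ transversally at each.
If one such band passed through two of these points, then $\Sigma(L)$, which contains $\R$, would contain a simple closed curve.
The harmonic function $\Im\Delta$ would vanish on this curve, hence inside it, and $\Delta$ would be constant.
\end{proof}

In particular, the potential is not finite-band when $A\notin\N$.

\section{Determination of the genus}
\label{s:genus}

From now on $A\in\N$. We show that $\Delta$ crosses the interval $[-1,1]$ at least $A$ times along $(0,\ii A)$,
and then that it takes each value in $(-1,1)$ only $A$ times there.

\begin{lemma}
\label{l:lower}
There are numbers $A=\eta_0>\eta_1>\dots>\eta_A>0$ such that $(-1)^j\Delta(\ii\eta_j)>1$ for $0\le j\le A$,
and $s(\ii\eta_j)=0$ for $0<j<A$.
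\end{lemma}

\begin{proof}
The case $j=0$ is Lemma~\ref{l:top}. For $0<j<A$ we use Pr\"ufer's angle.
For real $\eta$, write the first column of $\Phi(x;\ii\eta)$ as $r(\cos\theta,-\sin\theta)^{\rm T}$,
with $r>0$, $\theta(x;\eta)$ continuous and $\theta(0;\eta)=0$.
Then $\theta(l;0)=A\pi$ by \eqref{e:z=0}, while $|\theta(l;A)|<\pi/4$ by Lemma~\ref{l:top}.
The intermediate value theorem gives, one after another, points $A>\eta_1>\dots>\eta_{A-1}>0$ with $\theta(l;\eta_j)=j\pi$.
By \eqref{e:M}, $s(\ii\eta_j)=0$, and $M(\ii\eta_j)$ is diagonal with entries $(-1)^jr$ and $(-1)^j/r$.
Lemma~\ref{l:double} excludes $r=1$. Thus $(-1)^j\Delta(\ii\eta_j)=(r+1/r)/2>1$.

For $j=A$ we expand at the origin, as in \cite[Section~8.2]{BLOT}.
Variation of parameters gives
$M'(0)=-\ii M(0)\int_0^l\Phi^{-1}(x;0)\sigma_3\Phi(x;0)\,\dd x$.
Take the $(1,1)$ entry, use \eqref{e:z=0} and $\Delta'(0)=0$, and substitute $t=\am x$.
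The result is $c'(0)=-\ii\kappa$, where
\begin{equation}
\label{e:kappa}
\kappa=(-1)^A\int_0^\pi\frac{\cos2At\,\dd t}{\sqrt{1-m\sin^2t}}
=\pi\sum_{n\ge A}\binom{2n}{n}\binom{2n}{n-A}\Big(\frac m{16}\Big)^n>0 .
\end{equation}
The series comes from $(1-y)^{-1/2}=\sum_n\binom{2n}n(y/4)^n$ and the binomial expansion of
$\sin^{2n}t=(-4)^{-n}(\e^{\ii t}-\e^{-\ii t})^{2n}$.
Since $c$ is odd, and $s$ is even with $s(0)=0$, \eqref{e:M} yields
\[
\Delta(\ii\eta)^2=1+\kappa^2\eta^2+O(\eta^4).
\]
As $\Delta(0)=(-1)^A$, any sufficiently small $\eta_A>0$ will do.
\end{proof}

The next lemma uses a deformation to $m=0$, as do \cite{BLOT,HHV}, but only a single integer has to be followed.

\begin{lemma}
\label{l:upper}
For each $\gamma\in(-1,1)$, the equation $\Delta(z)=\gamma$ has exactly $A$ roots in $(0,\ii A)$, counted with multiplicity.
\end{lemma}

\begin{proof}
For every $m\in[0,1)$, all roots lie in $\R\cup\ii\R$, by Theorem~\ref{t:cross} and \eqref{e:m=0}.
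The circle with diameter $[0,\ii A]$ meets $\R\cup\ii\R$ only at $0$ and $\ii A$.
Neither is a root, since $\Delta(0)=\pm1$ and $\Delta(\ii A)\ge1$.
By the argument principle, the number of roots inside the circle is continuous in $m$, hence constant.
For $m=0$ it is the number of solutions of $\cos\pi y=\gamma$ with $0<y<A$, which is $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} and of item 1 of Theorem~\ref{t:integer}]
By Lemma~\ref{l:lower}, on each interval $(\eta_j,\eta_{j-1})$, $1\le j\le A$,
the real function $\Delta(\ii\eta)$ passes from one side of $[-1,1]$ to the other.
So this interval contains a closed subinterval $[a_j,b_j]$ whose interior is mapped onto $(-1,1)$.
For every $\gamma\in(-1,1)$, these $A$ subintervals supply all the roots allowed by Lemma~\ref{l:upper}.
In view of Theorem~\ref{t:cross}, this means that
\[
\{z:\Im z>0,\ \Delta(z)\in(-1,1)\}=\bigcup_{j=1}^A(\ii a_j,\ii b_j).
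\]
Since $\Delta$ is an open map, $\Sigma(L)$ is the closure of $\Delta^{-1}((-1,1))$.
As $\Delta$ is even and $\R\subset\Sigma(L)$, the formula in item 1 of Theorem~\ref{t:integer} follows.
The statement about $z=0$ follows from $M(0)=(-1)^A\Id$.
Thus, for $A\in\N$, the potential is $2A$-band and \eqref{e:cross} holds.
The case $A\notin\N$ was settled in Section~\ref{s:noninteger}.
\end{proof}

\section{Further properties of the spectrum}
\label{s:further}

\subsection{Multiplicities and interlacing}

\begin{proof}[Proof of items 2 and 3 of Theorem~\ref{t:integer}]
Item 2 follows from Lemmas~\ref{l:symmetry}(i) and~\ref{l:double}.
By item 1, exactly two arcs of $\Sigma(L)$ leave each real point.
So in Remark~\ref{r:local} we have $k=2$ on $E\cap\R$ and $k=1$ on $\R\setminus E$.
Thus $E\cap\R$ is the set of real critical points of $\Delta$.
It is infinite by \eqref{e:growth}, and symmetric because $\Delta$ is even.
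Between consecutive points of it $\Delta$ is strictly monotone, so the values $1$ and $-1$ alternate.
\end{proof}

By \eqref{e:m=0}, item 3 holds for $m=0$ as well.

\begin{remark}
\label{r:orders}
We have just seen that the real zeros of $\Delta^2-1$ are double.
The nonreal zeros are the $4A$ band edges $\pm\ii a_j$, $\pm\ii b_j$.
They are simple, since only one arc of $\Sigma(L)$ leaves each.
So $\sqrt{\Delta^2-1}$ has exactly $4A$ branch points, in agreement with the genus $2A-1$.
\end{remark}

\subsection{Dirichlet eigenvalues}

The matrix sending $\phi(x_o)$ to $\phi(x_o+l)$ is
\begin{equation}
\label{e:base}
M(z;x_o)=\Phi(x_o;z)M(z)\Phi^{-1}(x_o;z).
\end{equation}
We denote its $(1,2)$ entry by $s(z;x_o)$, so that $s(z;0)=s(z)$.

\begin{proof}[Proof of item 4 of Theorem~\ref{t:integer}]
If $z\in E\cap\R$, then $M(z;x_o)=\pm\Id$ for all $x_o$, so $z$ is an immovable Dirichlet eigenvalue.
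Conversely, \eqref{e:base} gives $\partial_{x_o}M=UM-MU$, and in particular
\[
\partial_{x_o}M_{12}=-2\ii zM_{12}+q\,(M_{22}-M_{11}),\qquad
\partial_{x_o}M_{11}=q\,(M_{12}+M_{21}).
\]
Suppose that $M_{12}=0$ for all $x_o$. Since $q>0$, the first equation gives $M_{11}=M_{22}=\Delta(z)$,
and the second then gives $M_{21}=0$.
So $M=\pm\Id$, and $z\in E\cap\R$ by Lemma~\ref{l:double}.
\end{proof}

\begin{proof}[Proof of item 5 of Theorem~\ref{t:integer}]
We first count the zeros of $s(\cdot\,;x_o)$.
On the circles $|z|=(n+\frac12)\pi/l$, the ratio $\e^{l|\Im z|}/|\sin lz|$ is bounded uniformly in $n\in\N$.
By \eqref{e:asymptotics}, Rouch\'e's theorem lets us compare $\Delta^2-1$ with $-\sin^2lz$,
and $z\,s(z;x_o)$ with $q(x_o)\sin lz$.
For large $n$, the circle therefore encloses $4n+2$ zeros of $\Delta^2-1$ and $2n$ zeros of $s(\cdot\,;x_o)$.
By Remark~\ref{r:orders} it encloses $2n+1-2A$ points of $E\cap\R$.
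If we discard one zero of $s(\cdot\,;x_o)$ at each point of $E\cap\R$, exactly $2A-1$ further zeros remain.

For $x_o=0$ we know them all.
They are $\pm\ii\eta_1,\dots,\pm\ii\eta_{A-1}$ from Lemma~\ref{l:lower}, and a second zero at the origin, where the even function $s$ vanishes.
There is one inside each gap.
Hence $s(\cdot\,;0)$, which is real on $\ii\R$, has the same sign on the two bands next to the central gap,
and opposite signs on the two bands next to any other gap.

For $z$ in the interior of an imaginary band, $M(z;x_o)$ is real and has nonreal eigenvalues, so it is not triangular.
There $s(z;x_o)$ never vanishes, and its sign does not depend on $x_o$.
Consequently, for every $x_o$, the closure of each noncentral gap contains a zero,
and the closure of the central gap contains an even number of zeros, one of which is $z=0$.
So the closure of each of the $2A-1$ gaps contains at least one further zero, and hence exactly one.

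In a noncentral gap this zero is not real, so it is movable by item 4.
For the central gap, insert $M(0)=\pm\Id$, $M'(0)=-\ii\kappa\sigma_3$ and \eqref{e:z=0} into \eqref{e:base} to get
$\partial_zs(0;x_o)=\ii\kappa\sin(2A\am x_o)$.
By \eqref{e:kappa}, the further zero is at the origin exactly when $\sin(2A\am x_o)=0$, so it too varies with $x_o$.
\end{proof}

\section{Discussion and concluding remarks}

The integrality of $A$ is what allows an eigenfunction to be carried from the real line,
where the problem is not self-adjoint, to the segments $S_h$ and $S_v$ without losing its periodicity.
Its geometric multiplicity then selects the segment and supplies the boundary conditions.
This dichotomy, in Lemmas~\ref{l:double} and~\ref{l:simple}, replaces the changes of variables,
the tridiagonal operators and the limiting argument of \cite[Sections 3--6]{BLOT}.

Lemma~\ref{l:double} does two more jobs. It shows that $A\in\N$ is necessary, and it keeps every noncentral gap open.
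For this reason the band count needs no analysis of how bands and gaps might split or collapse as $m$ varies,
and no knowledge of the spectral polynomial.

Our argument does not produce equations for the band edges.
For computing them, the recurrence relations of \cite{BLOT} and the polynomials of \cite{CKLT} remain the appropriate tools.

\appendix
\section{Appendix}

\subsection{Notation}
\label{a:notation}

We write $\N=\{1,2,\dots\}$, $\Id$ for the $2\times2$ identity matrix, $\phi^*$ for the conjugate transpose,
and $|\phi|^2=\phi^*\phi$. Interval notation with complex endpoints denotes straight segments. The Pauli matrices are
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma_2=\begin{pmatrix}0&-\ii\\\ii&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
For real $x$, the Jacobi amplitude and the function $\dn$ are related by $\dn x=\sqrt{1-m\sin^2(\am x)}$.

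\subsection{Large-$z$ behavior of the monodromy matrix}
\label{a:asymptotics}

For completeness we derive the standard estimates (cf.\ \cite{GW})
\begin{equation}
\label{e:asymptotics}
\Delta(z)=\cos lz+O\big(|z|^{-1}\e^{l|\Im z|}\big),\qquad
s(z;x_o)=\frac{q(x_o)}{z}\sin lz+O\big(|z|^{-2}\e^{l|\Im z|}\big),
\end{equation}
valid as $z\to\infty$ in $\CC$. For real $x$, put
\[
G=\Id-\frac{\ii q}{2z}\sigma_1+\frac{\ii q_x}{4z^2}\sigma_2 .
\]
Multiplying out shows that, uniformly in $x$,
\[
UG-G_x=-\ii\Big(z+\frac{q^2}{2z}\Big)G\sigma_3+O(z^{-2}).
\]
So the $l$-periodic substitution $\phi=G\chi$ makes \eqref{e:ZS} diagonal up to $O(z^{-2})$.
Variation of parameters and Gronwall's inequality give
\[
M(z;x_o)=G(x_o)\,\e^{-\ii\Omega\sigma_3}\,G(x_o)^{-1}+O\big(|z|^{-2}\e^{l|\Im z|}\big),\qquad
\Omega=lz+\frac1{2z}\int_0^lq^2\,\dd x .
\]
Since $G\sigma_3G^{-1}=\sigma_3-(q/z)\sigma_2+O(z^{-2})$, taking the trace and the $(1,2)$ entry yields \eqref{e:asymptotics}.

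\end{document}
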